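\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\tbG}{\widetilde{\bG}}
\newcommand{\tbg}{\widetilde{\bg}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\Stm}{\mathbf{St}_{\mathrm{m}}}
\newcommand{\Wf}{W_{\mathrm{f}}}
\newcommand{\Sf}{S_{\mathrm{f}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\scB}{\mathscr{B}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\scD}{\mathscr{D}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
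\newcommand{\scG}{\mathscr{G}}
\newcommand{\scJ}{\mathscr{J}}
\newcommand{\scL}{\mathscr{L}}
\newcommand{\scM}{\mathscr{M}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scS}{\mathscr{S}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\Iwu}{\mathrm{I}_{\mathrm{u}}}
\newcommand{\DII}{\mathsf{D}^\wedge_{\Iwu,\Iwu}}
\newcommand{\TII}{\mathsf{T}^\wedge_{\Iwu,\Iwu}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tFl}{\widetilde{\mathrm{Fl}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\SCoh}{\mathsf{SCoh}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\SRep}{\mathsf{SRep}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\Bim}{\mathsf{Bim}}
\newcommand{\bbI}{\mathbb{I}^\wedge_\Sigma}
\newcommand{\bbJ}{\mathbb{J}_\Sigma}
\newcommand{\V}{\mathbb{V}}
\newcommand{\one}{\mathbf{1}}
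\newcommand{\hla}{\widehat{\lambda}}
\newcommand{\ZHC}{Z_{\mathrm{HC}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A direct approach to modular affine Hecke categories]{A direct approach to the modular geometric realizations of an affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Bezrukavnikov--Riche which identifies three monoidal categories attached to a reductive group in positive characteristic: constructible sheaves on the dual affine flag variety, coherent sheaves on the Steinberg variety, and Harish-Chandra bimodules. We keep their description of the first category in terms of Soergel bimodules. For the second one we obtain the same description directly, from a bound on the torus weights of local cohomology along Bruhat cells. This step uses no enveloping algebra and no lower bound on the characteristic. The comparison with Harish-Chandra bimodules is then a separate statement, which follows from the regular localization theorem by Morita theory.
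\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Three realizations of an affine Hecke category}

Let $\bk$ be an algebraic closure of $\mathbb{F}_\ell$, and let $\bG$ be a connected reductive group over $\bk$, with Borel subgroup $\bB=\bT\bU$, root system $\fR$, Weyl group $\Wf$ and Coxeter number $h$. We write $\bg$, $\bt$, $\bu$ for the Lie algebras of $\bG$, $\bT$, $\bU$, and $(-)^{(1)}$ for the Frobenius twist. In~\cite{br4}, Bezrukavnikov and Riche prove a modular version of the equivalence of~\cite{be}. It compares the following monoidal triangulated categories.

The first one is constructible. Let $G$ be the reductive group, over an algebraically closed field of positive characteristic different from $\ell$, whose Langlands dual is $\bG^{(1)}$. Let $\Iwu$ be the pro-unipotent radical of an Iwahori subgroup of the loop group $\mathrm{L}G$. Then $\DII$ is the free-monodromic completion of the category of $\Iwu$-equivariant, unipotently monodromic complexes of $\bk$-sheaves on $\tFl_G=\mathrm{L}G/\Iwu$; see~\cite[\S 6]{br3}.

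The second one is coherent, and comes in two versions. Set
\[
\tbG=\bG\times^{\bB}\bB,\quad \Stm=\tbG\times_{\bG}\tbG,\qquad
\tbg=\bG\times^{\bB}(\bg/\bu)^*,\quad \St=\tbg\times_{\bg^*}\tbg .
\]
These are schemes over $\bT/\Wf$, resp.~$\bt^*/\Wf$. A superscript $\wedge$ will indicate base change to the spectrum of the completed local ring at the image of $e$, resp.~$0$. We consider the bounded derived categories of $\bG^{(1)}$-equivariant coherent sheaves on $\Stm^{\wedge(1)}$ and $\St^{\wedge(1)}$, with the convolution product.

The third one is representation-theoretic. Fix $\lambda\in X^*(\bT)$ in the fundamental alcove, for instance $\lambda=0$. Then $\HC^{\hla,\hla}$ is the category of Harish-Chandra bimodules for the algebra obtained from $\cU\bg$ by completing its Harish-Chandra center at $\lambda$ (see~\S\ref{ss:HC-statement}). We consider its bounded derived category, with the derived tensor product.

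\subsection{Statement}
\label{ss:intro-statement}

We will refer to the following conditions:
\begin{enumerate}
\item\label{it:A1} $\bG$ has simply connected derived subgroup;
\item\label{it:A2} the torsion subgroup of $X^*(\bT)/\Z\fR$ has order prime to $\ell$;
\item\label{it:A3} $\bg\cong\bg^*$ as $\bG$-modules, and there is a $\bG$-equivariant morphism $\bG\to\bg$ which maps $e$ to $0$ and is \'etale at $e$;
\item\label{it:A4} $\ell$ is odd and $\ell\geq h$.
\end{enumerate}
Our goal is to give a new proof of the main theorem of~\cite{br4}. We state it so as to cover both the version in~\cite[\S 9.1]{br4} and that in~\cite[\S 1.2]{br4}.

\begin{thm}[Bezrukavnikov--Riche]
\label{thm:main}
Assume that either \eqref{it:A1}--\eqref{it:A4} hold, or $\ell>h$. If $\fR$ has a component of type $\mathbf{E}_7$, resp.~$\mathbf{E}_8$, assume also that $\ell\neq19$, resp.~$\ell\neq31$. Then there are equivalences of monoidal triangulated categories
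\[
\DII\;\cong\;\Db\Coh^{\bG^{(1)}}(\Stm^{\wedge(1)})\;\cong\;\Db\Coh^{\bG^{(1)}}(\St^{\wedge(1)})\;\cong\;\Db\HC^{\hla,\hla}.
\]
\end{thm}

The proof takes two substantial results for granted, both of which are also inputs in~\cite{br4}. The first is the main theorem of~\cite{br3}, which identifies $\DII$ with the homotopy category of a category $\SRep(\bbI)$ of ``Soergel bimodules'' (Theorem~\ref{thm:constructible} below). The second is the localization theory of~\cite{bmr,bmr2} on the full flag variety (see~\S\ref{ss:localization}), which we need only for the last equivalence. No statement of~\cite{br4} is used.

\begin{rmk}
\begin{enumerate}
\item We obtain the first equivalence whenever~\cite{br3} applies, which includes many cases with $\ell<h$, such as $\mathrm{GL}_n$ in every characteristic; see Corollary~\ref{cor:first}. An improvement of this kind is anticipated in~\cite[\S 1.5]{br4}.
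\item The paper~\cite{br4} also contains variants of Theorem~\ref{thm:main}, a study of t-structures, and a proof of the Finkelberg--Mirkovi\'c conjecture. We do not revisit these.
\end{enumerate}
\end{rmk}

\subsection{Soergel bimodules and local cohomology}

As in~\cite{br4} we follow Soergel's method~\cite{soergel}. One defines ``Bott--Samelson kernels'' on $\Stm^\wedge$, and has to show that they generate the derived category, that there are no extensions between them, and that restriction to a Steinberg section is fully faithful on them. The difficulty lies in the last two points. In~\cite{br4} they are proved by moving the kernels to $\HC^{\hla,\hla}$. This requires singular localization, a geometric description of translation functors, the action of the Hecke category constructed in~\cite{br2}, and a comparison of two braid group actions.

Here we observe that both points follow formally from a single fact about the kernels $\nabla_w$ attached to the elements $w$ of the extended affine Weyl group:
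\begin{equation}
\label{eqn:intro}
R\Hom(\one,\nabla_w)=0\ \text{ if }w\neq e,\qquad R\Hom(\one,\one)=R,
\end{equation}
where $\one$ is the unit object and $R$ is the completion of $\scO(\bT)$ at $e$. To prove~\eqref{eqn:intro} we attach to a kernel $\scF$ and to $v\in\Wf$ the local cohomology $\Gamma_v(\scF)$ along the Bruhat cell of $v$. Suppose that all $\bT$-weights in all the $\Gamma_v(\scF)$ are sums of positive roots. A computation on $\mathbb{P}^1$ shows that $\scF\star\nabla_s$ has the same property for any finite simple reflection $s$, and that
\[
\Gamma_v(\scF\star\nabla_s)^{\bT}\cong\Gamma_{vs}(\scF)^{\bT}\quad\text{if }vs>v .
\]
Tate's resolution shows that $R\Hom(\one,\scF)\cong\Gamma_e(\scF)^{\bT}$, and that this complex becomes zero when $\scF$ is twisted by a nonzero dominant weight. These facts imply~\eqref{eqn:intro}. By the Yoneda lemma they also imply the braid relations, so that the geometric braid group action of~\cite{br1} is not needed either.

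\subsection{Relation with earlier work}

The kernels of~\S\ref{ss:kernels} are the multiplicative versions of those in~\cite{riche,br1}; see~\cite{kt} for an earlier construction in type $\mathbf{A}$. The use of a section of the adjoint quotient to relate coherent sheaves and affine Soergel bimodules goes back to Dodd~\cite{dodd} and Mautner--Riche~\cite{mr2}, who treat the Grothendieck resolution. For Rouquier complexes, the counterpart of~\eqref{eqn:intro} is due to Libedinsky--Williamson~\cite{lw}. Local cohomology along Bruhat cells was studied by Kempf~\cite{kempf}, and bounding its weights in order to control invariants is the method of Teleman~\cite{teleman} and Halpern-Leistner~\cite{hl}. What is new here, as far as we know, is the application of this method to convolution kernels in Section~\ref{sec:weights}.

The generation argument in~\S\ref{ss:generation} and the two reductions in~\S\S\ref{ss:log}--\ref{ss:general} follow~\cite[\S\S 7.4, 8.1, 9.5]{br4}. The last equivalence in Theorem~\ref{thm:main} was also found by Losev~\cite{losev}, for simple groups and $\ell>h$; he describes the coherent side by Soergel bimodules as well, again through Harish-Chandra bimodules and~\cite{br2}. Section~\ref{sec:HC} rests on the cancellation of Azumaya algebras used in both papers and, like~\cite{losev}, on a tilting bundle. We construct this bundle directly instead of quoting~\cite{bm}, and arrange the argument so that monoidality is automatic.

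Two later works are closely related. Dhillon--Taylor~\cite{dt} prove a universal monodromic version of the first equivalence, with integer coefficients, for sheaves in the analytic topology. Their proof starts from Whittaker and bi-Whittaker equivalences and goes through an analysis of t-structures. Vu~\cite{vu} obtains a Soergel description of the coherent side over $\mathbb{C}$, using quantum groups and the noncommutative Springer resolution. Neither result is used below.

\subsection{Contents}

Section~\ref{sec:kernels} introduces the kernels attached to simple reflections, and Section~\ref{sec:weights} proves~\eqref{eqn:intro}. In Section~\ref{sec:Soergel} we deduce the Soergel description of the coherent side. Section~\ref{sec:HC} treats Harish-Chandra bimodules; of what precedes it uses only the definition of convolution. In Section~\ref{sec:equiv} we assemble the proof of Theorem~\ref{thm:main}.

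\subsection{Some conventions}

Pullback, pushforward and tensor product of complexes of sheaves are always derived. The \emph{weights} of a complex of $\bT$-modules are those of its cohomology, and $\bk(\nu)$ is the $1$-dimensional module of weight $\nu$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kernels on the Steinberg variety}
\label{sec:kernels}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In Sections~\ref{sec:kernels}--\ref{sec:weights} we assume only that $\bG$ has simply connected derived subgroup. The results of Sections~\ref{sec:kernels}--\ref{sec:Soergel} will later be applied to $\bG^{(1)}$; in these sections $\lambda$ denotes an arbitrary weight.

\subsection{Notation}
\label{ss:notation}

The positive roots $\fR_+$ are chosen so that the weights of $\bu$ are negative. We denote by $Q_+$ the monoid generated by $\fR_+$ (so that $0\in Q_+$), by $\Sf\subset\Wf$ the set of simple reflections, and by $\bU^+$ the unipotent subgroup opposite to $\bU$. Let $\cB=\bG/\bB$, with base point $o$, and let $\scO(\lambda)$ be the equivariant line bundle with fiber $\bk(\lambda)$ at $o$. On a scheme over $\cB\times\cB$, the twist by $\scO(\lambda)\boxtimes\scO(\mu)$ is denoted $\scF\mapsto\scF(\lambda,\mu)$.

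Let $R_0$ be the completion of $\scO(\bT/\Wf)$ at the image of $e$. Then $R=\scO(\bT^\wedge)$ is the completion of $\scO(\bT)$ at $e$. We have $\scO(\bB^\wedge)=R\otimes\scO(\bU)$. For the conjugation action, the weights of this ring lie in $Q_+$, and its zero weight space is $R$.

Set $X=\tbG^\wedge=\bG\times^{\bB}\bB^\wedge$ and $Y=\bG^\wedge$. The scheme $X$ is smooth over $R$, and its points are pairs $(g,x)\in Y\times\cB$ with $gx=x$. The scheme $\Stm^\wedge=X\times_YX$ is the closed subscheme of $X\times\cB$ consisting of the triples $(g,x,y)$ with $gy=y$. We often regard complexes on $\Stm^\wedge$ as complexes on $X\times\cB$ by pushforward.

For $v\in\Wf$ let $\mathbb{O}_v\subset\cB\times\cB$ be the orbit of $(o,vo)$, and let $\bB_v=\bB\cap v\bB v^{-1}$. The preimage of $\mathbb{O}_v$ in $\Stm$ is
\[
\St_v=\bG\times^{\bB_v}\bB_v,
\]
which has dimension $\dim\bG$. Hence $\Stm$ has the expected dimension, and the fiber products defining $\Stm$ and $\Stm^\wedge$ agree with the derived ones. The same holds for $\St$ and $\St^\wedge$.

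\subsection{Convolution}
\label{ss:convolution}

We use the same definition of convolution as~\cite[\S 6.1]{br4}. Write $\Dqc$ for the $\infty$-category of quasi-coherent complexes. By~\cite[Corollary~4.10 and~\S 5.2]{bfn}, sending $\scF$ to $p_{1*}(\scF\otimes p_2^*(-))$ identifies $\Dqc(X\times_YX)$ with the $\infty$-category of colimit-preserving $\scO(Y)$-linear endofunctors of $\Dqc(X)$. Composition corresponds to
\[
\scF\star\scG=p_{13*}(p_{12}^*\scF\otimes p_{23}^*\scG),
\]
where the $p_{ij}$ are the projections from the derived triple fiber product. This is compatible with base change in $Y$. Taking the limit over the simplicial scheme $(\bG^n\times Y)_{n\geq0}$ gives a monoidal structure on equivariant complexes. Since $X$ is regular of finite dimension and proper over $Y$, it restricts to
\[
\sfH:=\Db\Coh^{\bG}(\Stm^\wedge).
\]
The same construction applies to $\St^\wedge$.

Let $D_e\cong X$ be the diagonal in $\Stm^\wedge$, and set $\scJ_\lambda=\scO_{D_e}(\lambda,0)$. The unit object is $\one=\scJ_0$, and $\scJ_\lambda\star\scF\star\scJ_\mu\cong\scF(\lambda,\mu)$.

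\subsection{Kernels attached to simple reflections}
\label{ss:kernels}

Fix $s\in\Sf$, with simple root $\alpha$ and minimal parabolic subgroup $\bP\supset\bB$. Set $\cP=\bG/\bP$, and denote by $p$ the $\mathbb{P}^1$-bundle $\cB\to\cP$, or any base change of it. Its relative canonical bundle is $\scO(-\alpha)$. Let $\varpi$ be any weight with $\langle\varpi,\alpha^\vee\rangle=1$; such weights exist by our assumption on $\bG$.

An equivariant line bundle on $\cB\times_\cP\cB$ is the same as a $\bB$-equivariant line bundle on $\bP/\bB$, so it is determined by its degree and its restriction to the diagonal. Hence on $\cB\times_\cP\cB$ we have
\begin{equation}
\label{eqn:orthogonal}
\scO(\lambda,0)\cong\scO(0,\lambda)\quad\text{if }\langle\lambda,\alpha^\vee\rangle=0,
\end{equation}
and the ideal of the diagonal is $\scO(-\varpi,\varpi-\alpha)$.

Consider the $\mathbb{P}^1$-bundle $V_s=X\times_\cP\cB\subset X\times\cB$ over $X$. It is smooth over $R$, with geometrically integral fibers. The subscheme $D_{\leq s}=V_s\cap\Stm^\wedge$ is the preimage of the diagonal of $\cB\times_\cP\cB$ under $(g,x,y)\mapsto(gy,y)$. Since $g$ identifies the fibers of $\scO(-\varpi)$ at $y$ and $gy$, it is the zero scheme of a section of $\scO(0,\alpha)$. The root subgroup of $-\alpha$ acts nontrivially on $\bP/\bB$, so that
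\begin{equation}
\label{eqn:no-fiber}
D_{\leq s}\text{ contains no fiber of }V_s\to\Spec R.
\end{equation}
Thus $D_{\leq s}$ is an effective Cartier divisor. It contains the divisor $D_e$, so we can write $D_{\leq s}=D_e+D_s$ with $D_s$ effective. By~\eqref{eqn:no-fiber}, both $D_{\leq s}$ and $D_s$ are flat over $R$. On $V_s$ we have
\[
\scO(-D_{\leq s})\cong\scO(0,-\alpha),\quad \scO(-D_e)\cong\scO(-\varpi,\varpi-\alpha),\quad \scO(-D_s)\cong\scO(\varpi,-\varpi).
\]

We define three objects of $\sfH$ by
\begin{equation}
\label{eqn:def-kernels}
\scS_s=\scO_{D_{\leq s}},\qquad \nabla_s=\scO_{D_s},\qquad \Delta_s=\scO_{D_s}(-D_e)\cong\scJ_{-\varpi}\star\nabla_s\star\scJ_{\varpi-\alpha}.
\end{equation}
As $\scO(-D_s)$ is trivial on $D_e$, the decomposition of $D_{\leq s}$ provides distinguished triangles
\begin{equation}
\label{eqn:triangles}
\one\to\scS_s\to\nabla_s\xrightarrow{[1]},\qquad \Delta_s\to\scS_s\to\one\xrightarrow{[1]}.
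\end{equation}

\begin{lem}
\label{lem:formula}
For $\scF\in\sfH$ there is a functorial distinguished triangle
\[
\bigl(p^*p_*(\scF(0,\varpi))\bigr)(0,-\varpi)\to p^*p_*\scF\to\scF\star\nabla_s\xrightarrow{[1]}
\]
in $\Db\Coh^{\bG}(X\times\cB)$.
\end{lem}

\begin{proof}
Write the points of $\Stm^\wedge\times\cB$ as $(g,x,y,z)$. For a complex $\scG$ on $X\times\cB$, let $\scF\diamond\scG$ be the complex on $X\times\cB$ obtained by pulling back $\scF$ along $(g,x,y)$ and $\scG$ along $(g,y,z)$, tensoring, and pushing forward along $(g,x,z)$. If $\scG$ comes from $\Stm^\wedge$, then base change and the projection formula identify $\scF\diamond\scG$ with $\scF\star\scG$. They also give
\[
\scF\diamond\scO_{V_s}(\lambda,\mu)\cong\bigl(p^*p_*(\scF(0,\lambda))\bigr)(0,\mu).
\]
Now apply $\scF\diamond(-)$ to the exact sequence $\scO_{V_s}(\varpi,-\varpi)\hookrightarrow\scO_{V_s}\twoheadrightarrow\nabla_s$.
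\end{proof}

\begin{lem}
\label{lem:inverse}
The object $\nabla_s$ is invertible, with inverse $\Delta_s$.
\end{lem}

\begin{proof}
The sheaf $\Delta_s$ is the cokernel of $\scO_{V_s}(0,-\alpha)\hookrightarrow\scO_{V_s}(-\varpi,\varpi-\alpha)$. These line bundles have degrees $-2$ and $-1$ on the fibers of $V_s\to X$. Viewing $X$ as a closed subscheme of $X\times\cP$, and using~\eqref{eqn:orthogonal}, we find
\[
p_*\Delta_s\cong\scO_X,\qquad p_*(\Delta_s(0,\varpi))\cong\scO_X(\varpi-\alpha).
\]
By Lemma~\ref{lem:formula}, $\Delta_s\star\nabla_s$ is therefore the cone of a morphism
\[
\scO_{V_s}(-D_e)\cong\scO_{V_s}(\varpi-\alpha,-\varpi)\to\scO_{V_s},
\]
given by an invariant section of $\scO_{V_s}(D_e)$. The quotient $\scO_{V_s}(D_e)/\scO_{V_s}\cong\scO_X(\alpha)$ has no nonzero invariant section, because $0$ is not a weight of $\scO(\bB^\wedge)\otimes\bk(\alpha)$. So our section is the canonical one multiplied by some $r\in\scO(V_s)^{\bG}=R$. The cone is supported on $\Stm^\wedge$, hence $r$ is a unit by~\eqref{eqn:no-fiber}. Thus the pushforward of $\Delta_s\star\nabla_s$ to $X\times\cB$ is the sheaf $\scO_{D_e}$, which implies that $\Delta_s\star\nabla_s\cong\one$ in $\sfH$. By~\eqref{eqn:def-kernels} this reads
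\begin{equation}
\label{eqn:Bernstein}
\nabla_s\star\scJ_{\varpi-\alpha}\star\nabla_s\cong\scJ_\varpi,
\end{equation}
so that $\nabla_s$ also has a right inverse.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local cohomology and braid objects}
\label{sec:weights}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement}
\label{ss:braid}

Let $W=\Wf\ltimes X^*(\bT)$ be the extended affine Weyl group, with translations $t_\lambda$, simple reflections $S\supset\Sf$, and subgroup $\Omega$ of elements of length $0$. Its braid group $\Br$ is generated by elements $T_w$ ($w\in W$), with $T_yT_w=T_{yw}$ when the lengths add. We need two facts about this group.\footnote{The references treat semisimple groups. The general case follows, because $\Br$ is a central extension of the group attached to the derived subgroup by the lattice of weights orthogonal to all coroots, and this lattice injects into $W$.} First, by~\cite[Appendix]{riche} (see also~\cite[\S 1.1]{br1}), $\Br$ is presented by generators $T_s$ ($s\in\Sf$) and $\theta_\lambda$ ($\lambda\in X^*(\bT)$), subject to the braid relations among the $T_s$, to $\theta_\lambda\theta_\mu=\theta_{\lambda+\mu}$, and to
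\[
T_s\theta_\lambda=\theta_\lambda T_s\ \text{ if }\langle\lambda,\alpha^\vee\rangle=0,\qquad
T_s\theta_{\lambda-\alpha}T_s=\theta_\lambda\ \text{ if }\langle\lambda,\alpha^\vee\rangle=1,
\]
where $s=s_\alpha$. Here $\theta_\lambda=T_{t_\lambda}$ when $\lambda$ is dominant. Second, by~\cite[Lemma~2.1.1]{bm}, each $T_s$ with $s\in S$ is conjugate in $\Br$ to some $T_{s'}$ with $s'\in\Sf$.

This section is devoted to the proof of the following statement.

\begin{prop}
\label{prop:key}
\begin{enumerate}
\item\label{it:key1} There is a group morphism $b\mapsto\nabla_b$ from $\Br$ to the group of isomorphism classes of invertible objects of $\sfH$, sending $T_s$ to $\nabla_s$ for $s\in\Sf$ and $\theta_\lambda$ to $\scJ_\lambda$.
\item\label{it:key2} Write $\nabla_w=\nabla_{T_w}$ for $w\in W$. Then $\Hom_{\sfH}(\one,\nabla_w[n])=0$ unless $w=e$ and $n=0$, and $\End_{\sfH}(\one)=R$.
\end{enumerate}
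\end{prop}

\subsection{Local cohomology along Bruhat cells}

Restriction to the fiber over $x=o$ identifies $\bG$-equivariant complexes on $X\times\cB$ with $\bB$-equivariant complexes on $\bB^\wedge\times\cB$. For such a complex $\scE$ and $v\in\Wf$, we denote by
\[
\Gamma_v(\scE)
\]
the cohomology of $\scE$ with supports in the locally closed subset $\bB^\wedge\times C_v$, where $C_v=\bB vo$. It can be computed by \v{C}ech complexes for $\bT$-stable affine open sets, and we regard it as a bounded complex of $\bT$-modules. The cell $C_v$ is closed in the chart $v\bU^+o$, on which $\scO(\mu)$ is $\bT$-equivariantly isomorphic to $\scO\otimes\bk(v\mu)$. Hence
\begin{equation}
\label{eqn:twist}
\Gamma_v(\scE(0,\mu))\cong\Gamma_v(\scE)\otimes\bk(v\mu).
\end{equation}

Let $s$, $\alpha$, $p$ be as in~\S\ref{ss:kernels}, and assume that $vs>v$, so that $\beta=v\alpha$ is a positive root. Let $\Gamma_{v,vs}(\scE)$ be the cohomology with supports in $\bB^\wedge\times(C_v\cup C_{vs})$. As $C_v$ is closed in this union, there is a functorial distinguished triangle
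\begin{equation}
\label{eqn:excision}
\Gamma_v(\scE)\to\Gamma_{v,vs}(\scE)\to\Gamma_{vs}(\scE)\xrightarrow{[1]}.
\end{equation}
Set $\Pi=\bigoplus_{n\geq0}\bk(n\beta)$. We claim that there are functorial isomorphisms
\begin{equation}
\label{eqn:Kunneth}
\begin{aligned}
\Gamma_v(p^*p_*\scE)&\cong\Gamma_{v,vs}(\scE)\otimes\Pi\otimes\bk(\beta)[-1],\\
\Gamma_{vs}(p^*p_*\scE)&\cong\Gamma_{v,vs}(\scE)\otimes\Pi.
\end{aligned}
\end{equation}
Indeed, $C_v\cup C_{vs}=p^{-1}(p(C_v))$, so $\Gamma_{v,vs}(\scE)$ is the cohomology of $p_*\scE$ with supports in $\bB^\wedge\times p(C_v)$. Let $\mathbf{N}$ be the $v$-conjugate of the unipotent radical of the parabolic subgroup opposite to $\bP$, and let $L=v\bP/\bB\cong\mathbb{P}^1$. The action map $\mathbf{N}\times L\to\cB$ is a $\bT$-equivariant open immersion, under which $p$ becomes the projection to $\mathbf{N}$ and
\[
C_v=(\mathbf{N}\cap\bU)\times\{vo\},\qquad C_{vs}=(\mathbf{N}\cap\bU)\times(L\smallsetminus\{vo\}).
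\]
The tangent line of $L$ at $vo$ has weight $\beta$. So $\scO(L\smallsetminus\{vo\})=\Pi$, and the cohomology of $\scO_L$ with supports at $vo$ is $(\Pi/\bk)[-1]\cong\Pi\otimes\bk(\beta)[-1]$. Now~\eqref{eqn:Kunneth} is the K\"unneth formula.

Let $\sfH_+\subset\sfH$ be the full triangulated subcategory of objects $\scF$ such that, for every $v\in\Wf$, all the weights of $\Gamma_v(\scF)$ lie in $Q_+$. It contains $\one$, since
\begin{equation}
\label{eqn:unit}
\Gamma_e(\one)=\scO(\bB^\wedge),\qquad\Gamma_v(\one)=0\ \text{ for }v\neq e.
\end{equation}

\begin{lem}
\label{lem:step}
Let $\scF\in\sfH_+$ and $s\in\Sf$. Then $\scF\star\nabla_s$ and $\scF\star\Delta_s$ belong to $\sfH_+$. For any $v\in\Wf$ with $vs>v$ there is an isomorphism
\[
\Gamma_v(\scF\star\nabla_s)^{\bT}\cong\Gamma_{vs}(\scF)^{\bT},
\]
functorial in $\scF$.
\end{lem}

\begin{proof}
Fix $v$ with $vs>v$, and set
\[
M=\Gamma_{v,vs}(\scF),\qquad M'=\Gamma_{v,vs}(\scF(0,\varpi))\otimes\bk(-vs\varpi).
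\]
By~\eqref{eqn:excision} the weights of $M$ lie in $Q_+$. Since $v\varpi-vs\varpi=\beta$, from~\eqref{eqn:twist} and~\eqref{eqn:excision} we obtain a triangle
\[
\Gamma_v(\scF)\otimes\bk(\beta)\to M'\to\Gamma_{vs}(\scF)\xrightarrow{[1]}.
\]
So the weights of $M'$ lie in $Q_+$, and $(M')^{\bT}\simto\Gamma_{vs}(\scF)^{\bT}$.

Now apply $\Gamma_v$ and $\Gamma_{vs}$ to the triangle of Lemma~\ref{lem:formula}. By~\eqref{eqn:twist} and~\eqref{eqn:Kunneth} the results are
\begin{gather*}
M'\otimes\Pi[-1]\to M\otimes\Pi\otimes\bk(\beta)[-1]\to\Gamma_v(\scF\star\nabla_s)\xrightarrow{[1]},\\
M'\otimes\Pi\to M\otimes\Pi\to\Gamma_{vs}(\scF\star\nabla_s)\xrightarrow{[1]}.
\end{gather*}
The pairs $\{v,vs\}$ cover $\Wf$, so $\scF\star\nabla_s\in\sfH_+$. In the first triangle, $0$ is not a weight of the middle term. Hence
\[
\Gamma_v(\scF\star\nabla_s)^{\bT}\simto(M'\otimes\Pi)^{\bT}=(M')^{\bT}\simto\Gamma_{vs}(\scF)^{\bT}.
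\]
Finally, the triangles~\eqref{eqn:triangles} show that $\scF\star\scS_s$, and then $\scF\star\Delta_s$, belong to $\sfH_+$.
\end{proof}

\subsection{Morphisms from the unit object}

\begin{lem}
\label{lem:unit}
Let $\scF\in\sfH_+$. There is a functorial isomorphism
\[
R\Hom_{\sfH}(\one,\scF)\cong\Gamma_e(\scF)^{\bT},
\]
and $R\Hom_{\sfH}(\one,\scJ_\lambda\star\scF)=0$ for any nonzero dominant weight $\lambda$.
\end{lem}

\begin{proof}
Let $Z\subset\bB^\wedge\times\cB$ be the fiber of $\Stm^\wedge$ over $x=o$. Consider the non-equivariant morphism complex
\[
N=R\Hom_{Z}(\scO_{\bB^\wedge\times\{o\}},\scF_{|Z}).
\]
It is a bounded below complex of $\bB$-modules, and for any weight $\lambda$ we have
\begin{equation}
\label{eqn:invariants}
R\Hom_{\sfH}(\one,\scJ_\lambda\star\scF)\cong R\Gamma(\bB,N\otimes\bk(\lambda));
\end{equation}
see~\cite[Appendix~A]{mr1}. As a complex of $\bT$-modules, $N$ can be computed on the affine open subscheme
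\[
\Spec A=\{(b,u)\in\bB^\wedge\times\bU^+\mid u^{-1}bu\in\bB\}\subset Z.
\]
Let $(y_\gamma)_{\gamma\in\fR_+}$ be root coordinates on $\bU^+$, so that $y_\gamma$ has weight $-\gamma$, and let $I\subset A$ be the ideal they generate. Then $A/I=\scO(\bB^\wedge)$, and $\Gamma_e(\scF)$ is the local cohomology with respect to $I$. Therefore $N\cong R\Hom_A(A/I,\Gamma_e(\scF))$.

We now resolve $A/I$. Let $\Spec A'\subset\bB^\wedge\times\bU^+$ be the affine open subscheme where $u^{-1}bu\in\bU^+\bB$, and let $f_\gamma\in A'$ be the $\gamma$-coordinate of the $\bU^+$-component of $u^{-1}bu$. Then $A=A'/(f_\gamma)_\gamma$, and $f_\gamma$ has weight $-\gamma$. By the dimension count in~\S\ref{ss:notation}, the $f_\gamma$ form a regular sequence at each point of $\Spec A$. They vanish for $u=1$, so $f_\gamma=\sum_\delta a_{\gamma\delta}y_\delta$ with $a_{\gamma\delta}\in A'$ of weight $\delta-\gamma$. Let $P$ be the dg-algebra obtained from $A$ by adjoining exterior variables $\xi_\gamma$ of degree $-1$ and divided power variables $\eta_\gamma$ of degree $-2$, both of weight $-\gamma$, with
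\[
d\xi_\gamma=y_\gamma,\qquad d\eta_\gamma=\sum_\delta a_{\gamma\delta}\xi_\delta.
\]
Then $P$ is a free resolution of $A/I$. At primes containing $I$ this is Tate's theorem on a pair of nested regular sequences~\cite[Theorem~4]{tate}; at the other primes $1$ is a boundary.

We have $P^0=A$, and for $n>0$ the module $P^{-n}$ has a finite basis with weights in $-(Q_+\smallsetminus\{0\})$. As $\Gamma_e(\scF)$ is bounded with weights in $Q_+$, the natural morphism
\[
N=\Hom^\bullet_A(P,\Gamma_e(\scF))\to\Gamma_e(\scF)
\]
has a cone with weights in $Q_+\smallsetminus\{0\}$. So the weights of $N$ lie in $Q_+$, and $N^{\bT}\simto\Gamma_e(\scF)^{\bT}$.

By~\cite[II.4.10]{jantzen} we have $R\Gamma(\bB,\bk)=\bk$, and $R\Gamma(\bB,\bk(\nu))=0$ if $\nu\notin-Q_+$. Any $\bB$-module is a union of successive extensions of characters, and cohomology commutes with such unions. It follows that restriction $R\Gamma(\bB,N)\to N^{\bT}$ is an isomorphism. If $\lambda$ is dominant and nonzero then $\lambda+Q_+$ does not meet $-Q_+$, so that likewise $R\Gamma(\bB,N\otimes\bk(\lambda))=0$. We conclude using~\eqref{eqn:invariants}.
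\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Let $v=s_1\cdots s_r$ be a reduced expression in $\Wf$, and let $\scF\in\sfH_+$. Applying Lemma~\ref{lem:inverse}, then Lemma~\ref{lem:unit}, and then Lemma~\ref{lem:step} $r$ times, we obtain functorial isomorphisms
\begin{equation}
\label{eqn:corepresent}
\begin{aligned}
R\Hom_{\sfH}(\Delta_{s_1}\star\cdots\star\Delta_{s_r},\scF)
&\cong R\Hom_{\sfH}(\one,\scF\star\nabla_{s_r}\star\cdots\star\nabla_{s_1})\\
&\cong\Gamma_e(\scF\star\nabla_{s_r}\star\cdots\star\nabla_{s_1})^{\bT}\cong\Gamma_v(\scF)^{\bT}.
\end{aligned}
\end{equation}
The object $\Delta_{s_1}\star\cdots\star\Delta_{s_r}$ belongs to $\sfH_+$, and the functor it corepresents on $\sfH_+$ depends only on $v$. By the Yoneda lemma the $\Delta_s$ satisfy the braid relations, hence so do the $\nabla_s$. The other relations of~\S\ref{ss:braid} follow from~\eqref{eqn:orthogonal} and~\eqref{eqn:Bernstein}. This proves~\eqref{it:key1}.

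Taking $\scF=\one$ in~\eqref{eqn:corepresent} gives $R\Hom_{\sfH}(\one,\nabla_{v^{-1}})\cong\Gamma_v(\one)^{\bT}$. By~\eqref{eqn:unit}, this proves~\eqref{it:key2} for $w\in\Wf$. If $w\notin\Wf$, then $w\in\Wf t_\lambda\Wf$ for a nonzero dominant weight $\lambda$. Multiplying an element $y\in W$ by a simple reflection $s$ multiplies $T_y$ by $T_s^{\pm1}$ on the same side. So $T_w=b\theta_\lambda b'$, with $b,b'$ in the subgroup generated by the $T_s$ with $s\in\Sf$. Conjugating by the invertible object $\nabla_b$ we find
\[
R\Hom_{\sfH}(\one,\nabla_w)\cong R\Hom_{\sfH}(\one,\scJ_\lambda\star\nabla_{b'b}).
\]
By Lemma~\ref{lem:step} we have $\nabla_{b'b}\in\sfH_+$, so this complex vanishes by Lemma~\ref{lem:unit}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soergel type kernels}
\label{sec:Soergel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume conditions~\eqref{it:A1} and~\eqref{it:A2} of~\S\ref{ss:intro-statement}.

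\subsection{Statement}
\label{ss:SRep}

We first recall the definition of $\SRep(\bbI)$ from~\cite[\S\S 2--3]{br3}. Let $\Sigma\subset\bG$ be a Steinberg section. It maps isomorphically to $\bT/\Wf$, the conjugation morphism $\bG\times\Sigma\to\bG$ is flat, and $\tbG\times_{\bG}\Sigma\simto\bT$. Let $\bbJ$ be the universal centralizer over $\Sigma$, a smooth commutative group scheme, and let $\bbI$ be its pullback to
\[
\Stm^\wedge\times_{\bG}\Sigma=\Spec(R\otimes_{R_0}R).
\]
The category $\Rep(\bbI)$ of representations on finitely generated modules is monoidal under $\otimes_R$.

Over a point of $\tbG\times_{\bG}\Sigma$, the group $\bbJ$ lies in the corresponding Borel subgroup. This defines a morphism from the pullback of $\bbJ$ to the constant group scheme $\bT$, which is generically an isomorphism. Let $\scM_{t_\lambda}$ be the diagonal bimodule $R$, on which $\bbI$ acts through this morphism and $\lambda$. For $v\in\Wf$ let $\scM_v$ be the structure sheaf of the graph of $v$, with trivial action. Their products give objects $\scM_w$ ($w\in W$) with $\scM_y\otimes_R\scM_w\cong\scM_{yw}$. We have
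\begin{equation}
\label{eqn:Hom-M}
\End(\scM_e)=R,\qquad\Hom(\scM_e,\scM_w)=0\ \text{ for }w\neq e.
\end{equation}
Indeed, if $w$ is not a translation then there is no nonzero morphism of bimodules; if it is a nontrivial translation then the group acts generically by a nontrivial character.

For $s\in\Sf$ let $\scB_s=R\otimes_{R^s}R$, with trivial action. For $s\in S\smallsetminus\Sf$, write $s=ws'w^{-1}$ with $s'\in\Sf$, and let $\scB_s=\scM_w\otimes_R\scB_{s'}\otimes_R\scM_{w^{-1}}$; by~\cite[Lemma~3.5]{br3} the choice of $(w,s')$ does not matter. Then $\SRep(\bbI)$ is the full subcategory generated by the $\scB_s$ ($s\in S$) and the $\scM_\omega$ ($\omega\in\Omega$) under products, finite direct sums and direct summands.\footnote{The opposite sign convention for $\scM_{t_\lambda}$ gives an equivalent monoidal category, via the inversion automorphism of $\bbI$.}

\begin{thm}
\label{thm:Soergel}
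There is an equivalence of monoidal triangulated categories
\[
\Kb\SRep(\bbI)\simto\Db\Coh^{\bG}(\Stm^\wedge).
\]
\end{thm}

To prove this we imitate the definition above in $\sfH$. For $w\in W$ set $\Delta_w=(\nabla_{w^{-1}})^{-1}$. For $s\in S\smallsetminus\Sf$ choose $b\in\Br$ and $s'\in\Sf$ with $T_s=bT_{s'}b^{-1}$, and set
\[
\scS_s=\nabla_b\star\scS_{s'}\star\nabla_{b^{-1}}.
\]
The triangles~\eqref{eqn:triangles} then exist for all $s\in S$. A \emph{Bott--Samelson kernel} is a product, in any order, of objects $\scS_s$ ($s\in S$) and $\nabla_\omega$ ($\omega\in\Omega$). We denote by $\SCoh\subset\sfH$ the full monoidal subcategory of direct summands of finite direct sums of Bott--Samelson kernels.

\subsection{Restriction to the Steinberg section}

Base change along the flat morphism of stacks $[\Sigma/\bbJ]\to[\bG/\bG]$ gives a t-exact, $R$-linear monoidal functor
\[
\V:\sfH\to\Db\Rep(\bbI),
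\]
where the product on the right-hand side is the derived tensor product over $R$.

\begin{lem}
\label{lem:V}
If $b\in\Br$ has image $w$ in $W$, then $\V(\nabla_b)\cong\scM_w$. For $s\in S$ we have $\V(\scS_s)\cong\scB_s$.
\end{lem}

\begin{proof}
By definition $\V(\scJ_\lambda)\cong\scM_{t_\lambda}$, so by monoidality it is enough to treat $\nabla_s$ and $\scS_s$ for $s\in\Sf$. Both are quotients of $\scO_{\Stm^\wedge}$ and are flat over $R$. Their images are therefore $R$-torsion-free quotients of $R\otimes_{R_0}R$ with trivial action. Such a quotient is determined by its generic fiber. Generically $\Spec(R\otimes_{R_0}R)$ is the disjoint union of the graphs of the elements of $\Wf$. A regular element of $\bT$ fixes only the points $o$ and $so$ of $\bP/\bB$, so $D_{\leq s}$ gives the graphs of $e$ and $s$, and $D_s$ gives the graph of $s$. These are the generic fibers of the $R$-free quotients $\scB_s$ and $\scM_s$.
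\end{proof}

\begin{prop}
\label{prop:ff}
For $\scF,\scG\in\SCoh$ and $n\neq0$ we have $\Hom_{\sfH}(\scF,\scG[n])=0$. The functor $\V$ restricts to an equivalence of monoidal categories $\SCoh\simto\SRep(\bbI)$.
\end{prop}

\begin{proof}
Let $\sfH_\nabla$, resp.~$\sfH_\Delta$, be the class of successive extensions of objects $\nabla_w$, resp.~$\Delta_w$, with $w\in W$ (without shifts). By Lemma~\ref{lem:V}, $\V$ sends both classes into $\Rep(\bbI)$. For $w\in W$ and $s\in S$, the object $\nabla_w\star\scS_s$ is an extension of $\nabla_w$ and $\nabla_{ws}$, in some order: use the first triangle in~\eqref{eqn:triangles} if $ws>w$, and the second one if $ws<w$. Exchanging the roles of the triangles, we see that $\Delta_w\star\scS_s$ is an extension of $\Delta_w$ and $\Delta_{ws}$. For $\omega\in\Omega$ we have $\nabla_w\star\nabla_\omega\cong\nabla_{w\omega}$ and $\Delta_w\star\nabla_\omega\cong\Delta_{w\omega}$. So both classes are stable under right convolution with Bott--Samelson kernels, and in particular contain these kernels.

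Call a pair $(\scF,\scG)\in\sfH_\Delta\times\sfH_\nabla$ \emph{good} if $\Hom(\scF,\scG[n])=0$ for $n\neq0$ and
\[
\V:\Hom(\scF,\scG)\to\Hom(\V\scF,\V\scG)
\]
is bijective. This property is stable under extensions in either variable. In fact, an extension gives a short exact sequence on the left and a left exact sequence on the right; if the two outer maps are bijective, then so is the middle one.

The pairs $(\one,\nabla_w)$ are good by Proposition~\ref{prop:key} and~\eqref{eqn:Hom-M}. Hence $(\one,\scG)$ is good for all $\scG\in\sfH_\nabla$. Now let $\scG$ be a Bott--Samelson kernel. Then $(\one,\nabla_{w^{-1}}\star\scG)$ is good. Since $\Delta_w$ is invertible and $\V$ is monoidal, $(\Delta_w,\scG)$ is good. So $(\scF,\scG)$ is good for all $\scF\in\sfH_\Delta$, and in particular for all Bott--Samelson kernels $\scF$.

This proves the vanishing statement, and that $\V$ is fully faithful on $\SCoh$. Since $\SCoh$ is idempotent complete, its essential image is $\SRep(\bbI)$ by Lemma~\ref{lem:V}. (All the bimodules involved are free on each side, so their derived and ordinary tensor products agree.)
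\end{proof}

\subsection{Generation}
\label{ss:generation}

\begin{prop}
\label{prop:generation}
The subcategory $\SCoh$ generates $\sfH$ as a triangulated category.
\end{prop}

\begin{proof}
Let $\sfC$ be the triangulated subcategory it generates. It is monoidal, and by~\eqref{eqn:triangles} it contains all the $\nabla_b$, in particular the $\scJ_\lambda$.

We first show that the line bundles $\scO(\lambda,0)$ generate the category
\[
\Db\Coh^{\bG}(\St_v^\wedge)\cong\Db\Coh^{\bB_v}(\bB_v^\wedge)
\]
(compare~\cite[Lemma~4.1]{ahr}). The ring $E=\scO(\bB_v^\wedge)$ is a polynomial ring over $R$ in variables whose weights are positive roots. Any finitely generated equivariant $E$-module is a quotient of some $E\otimes V$ with $V$ a finite-dimensional $\bB_v$-module. As $E$ has finite global dimension, it is enough to treat equivariant modules $M$ which are projective over $E$. By the graded Nakayama lemma, $M$ has a basis of weight vectors. A basis vector of minimal weight $\nu$ is fixed by $\bB_v\cap\bU$, since this group lowers weights. It spans an equivariant submodule $E\otimes\bk(\nu)$ with free quotient, and we conclude by induction on the rank.

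Next, let $v=s_1\cdots s_r$ be a reduced expression in $\Wf$, and set $\scG_v=\scS_{s_1}\star\cdots\star\scS_{s_r}$. This is the pushforward of the structure sheaf of the derived fiber product $D_{\leq s_1}\times_X\cdots\times_XD_{\leq s_r}$. Before completion, this derived scheme is obtained from $\tbG$ in $r$ steps, each of which is a $\mathbb{P}^1$-bundle followed by the zero locus of a section of a line bundle. Its underlying scheme classifies a point $(x_0,\dots,x_r)$ of the Bott--Samelson variety in $\cB^{r+1}$ and an element $g$ fixing that point. The Bott--Samelson variety maps onto $\overline{\mathbb{O}_v}$, isomorphically over $\mathbb{O}_v$. Over $\mathbb{O}_v$ the underlying scheme is thus $\St_v$, which has the expected dimension $\dim\bG$; so the derived structure is trivial there. Hence $\scG_v$ is supported over $\overline{\mathbb{O}_v}$, and is isomorphic to $\scO_{\St_v^\wedge}$ away from the preimage of $\overline{\mathbb{O}_v}\smallsetminus\mathbb{O}_v$.

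Finally, order $\Wf$ compatibly with the Bruhat order. Let $Z$ be the (closed) union of the strata preceding $\St_v^\wedge$, and assume by induction that $\sfC$ contains the complexes supported on $Z$. The quotient of $\sfH$ by these complexes is $\Db\Coh^{\bG}(\Stm^\wedge\smallsetminus Z)$; see~\cite[Lemma~2.12 and the remark after it]{arib}. In this quotient the complexes supported on $\St_v^\wedge$ are generated by sheaves on $\St_v^\wedge$, hence by the images of the objects $\scJ_\lambda\star\scG_v$ of $\sfC$. So $\sfC$ contains the complexes supported on $Z\cup\St_v^\wedge$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Soergel}}

By~\S\ref{ss:convolution}, $\sfH$ is the homotopy category of a monoidal stable $\infty$-category. By Proposition~\ref{prop:ff}, the mapping spaces between objects of $\SCoh$ are discrete, so the ordinary monoidal category $\SCoh$ is a full monoidal subcategory of this $\infty$-category. The forgetful functor from stable to additive (small, idempotent complete) $\infty$-categories has a symmetric monoidal left adjoint, which is given by $\Kb$ on ordinary additive categories; see~\cite[\S 3.4]{lmrsw}. The inclusion therefore extends to a monoidal triangulated functor
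\[
\Kb\SCoh\to\sfH.
\]
This functor is fully faithful by the vanishing in Proposition~\ref{prop:ff} and d\'evissage, and essentially surjective by Proposition~\ref{prop:generation}. It remains to identify $\SCoh$ with $\SRep(\bbI)$ by Proposition~\ref{prop:ff}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Harish-Chandra bimodules}
\label{sec:HC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we assume conditions~\eqref{it:A1}--\eqref{it:A4} of~\S\ref{ss:intro-statement}. We change notation slightly, and denote by $\pi:X\to Y$ the morphism $\tbg^{\wedge(1)}\to\bg^{*\wedge(1)}$. The group $\bG$ acts on $X$ and $Y$ through $\bG^{(1)}=\bG/\bG_1$, where $\bG_1$ is the Frobenius kernel.

\subsection{Statement}
\label{ss:HC-statement}

Fix $\varsigma\in X^*(\bT)$ pairing to $1$ with each simple coroot, and set $v\bullet\mu=v(\mu+\varsigma)-\varsigma$. We denote a weight and its differential in $\bt^*$ by the same letter. Recall that $\lambda$ lies in the fundamental alcove: $0<\langle\lambda+\varsigma,\alpha^\vee\rangle<\ell$ for all $\alpha\in\fR_+$. Then $\lambda\in\bt^*$ is \emph{regular}, i.e.~has trivial stabilizer in $\Wf$. Indeed, if $v\bullet\lambda=\lambda+\ell\mu$ in $X^*(\bT)$, then $\mu\in\Z\fR$ by~\eqref{it:A2}, so that $v=e$ because $\Wf\ltimes\ell\Z\fR$ permutes the alcoves freely.

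The algebra $\cU\bg$ is free of finite rank over its Frobenius center $\scO(\bg^{*(1)})$. Its Harish-Chandra center $\ZHC=\scO(\bt^*)^{(\Wf,\bullet)}$ is finite over the intersection $\scO(\bt^{*(1)}/\Wf)$ of the two centers. For $\mu\in X^*(\bT)$, let $\cU^{\widehat{\mu}}$ be the base change of $\cU\bg$ to the completion of $\ZHC$ at $\mu$. It is a direct factor of $\cU\bg\otimes_{\scO(\bg^{*(1)})}\scO(Y)$, hence is finite and projective over $\scO(Y)$.

If $\Lambda$ is a finite $\scO(Y)$-algebra, equivariant for $H=\bG$ or $\bG^{(1)}$, we write $\Bim^H(\Lambda)$ for the category of finitely generated $H$-equivariant $\Lambda\otimes_{\scO(Y)}\Lambda^{\op}$-modules. Then $\HC^{\hla,\hla}$ is the full subcategory of $\Bim^{\bG}(\cU^{\hla})$ on whose objects the differential of the $\bG$-action is $(x,m)\mapsto xm-mx$.

\begin{thm}
\label{thm:HC}
The category $\Db\HC^{\hla,\hla}$ is stable under the derived tensor product, and there is an equivalence of monoidal triangulated categories
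\[
\Db\Coh^{\bG^{(1)}}(\St^{\wedge(1)})\simto\Db\HC^{\hla,\hla}.
\]
\end{thm}

\subsection{Reminder on localization}
\label{ss:localization}

Let $\scD$ be the sheaf of $\bT$-invariant crystalline differential operators on $\bG/\bU$, viewed as a $\bG$-equivariant Azumaya algebra on $\tbg^{(1)}\times_{\bt^{*(1)}}\bt^*$. The Artin--Schreier map $\bt^*\to\bt^{*(1)}$ is \'etale. So for $\mu\in X^*(\bT)$, base change to the completion of $\scO(\bt^*)$ at $\mu$ turns $\scD$ into an algebra $\scD^{\widehat{\mu}}$ on $X$. We use the following results.
\begin{itemize}
\item[(L1)] We have $R\Gamma(\scD)=\cU\bg\otimes_{\ZHC}\scO(\bt^*)$~\cite[Proposition~1.2.3]{bmr2}.
\item[(L2)] If $\xi\in\bt^*$ is regular, then $R\Gamma$ is an equivalence from the bounded derived category of coherent $\scD\otimes_{\scO(\bt^*)}\bk_\xi$-modules to that of finitely generated $\cU\bg\otimes_{\ZHC}\bk_\xi$-modules~\cite[Theorem~1.5.1]{bmr2}.
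\item[(L3)] Over a neighborhood of the central character $-\varsigma$, the algebra $\cU\bg$ is Azumaya over its center and $\scD$ is its pullback; see~\cite{bg}, \cite[Proposition~5.2.1]{bmr} and~\cite[Proposition~1.2.3]{bmr2}. As $-\varsigma$ is fixed by $\Wf$, this implies that $A:=\cU^{\widehat{-\varsigma}}$ is an Azumaya algebra over $\scO(Y)$ and that $\scD^{\widehat{-\varsigma}}=\pi^*A$.
\item[(L4)] For $\mu,\nu\in X^*(\bT)$, the bimodule $\scO(\mu-\nu)\otimes_{\scO_\cB}\scD^{\widehat{\nu}}$ is an equivalence between the Azumaya algebras $\scD^{\widehat{\mu}}$ and $\scD^{\widehat{\nu}}$ on $X$~\cite[Lemma~1.2.1]{bmr2}.
\end{itemize}
The bimodule in (L4) comes from differential operators on $\bG/\bU$ of a fixed $\bT$-weight. It is therefore $\bG$-equivariant, and $\bg$ acts on it by commutators. The morphism $\bt^*\to\Spec\ZHC$ is \'etale at regular points, so (L1) and flat base change give
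\begin{equation}
\label{eqn:sections}
R\Gamma(X,\scD^{\hla})=\cU^{\hla}.
\end{equation}

\begin{lem}
\label{lem:conservative}
Let $\scF$ be a quasi-coherent complex of $\scD^{\hla}$-modules, possibly unbounded. If $R\Gamma(X,\scF)=0$, then $\scF=0$.
\end{lem}

\begin{proof}
Let $\Spec C\subset\bt^*$ be an open neighborhood of $\lambda$ consisting of regular points. Set $X^\circ=\tbg^{(1)}\times_{\bt^{*(1)}}\Spec C$ and $\cU^\circ=\cU\bg\otimes_{\ZHC}C$. Since $X\to X^\circ$ is affine, it suffices to prove the statement for complexes $\scF$ of $\scD$-modules on the quasi-projective variety $X^\circ$.

As $C$ is \'etale over $\ZHC$, any $\cU^\circ$-module $M$ is a direct summand of $M\otimes_{\ZHC}C$. So $\cU^\circ$, like $\cU\bg$, has finite global dimension. Let $\scL$ be a line bundle on $X^\circ$. By properness, $R\Gamma(\scD\otimes\scL)$ is then a perfect complex of $\cU^\circ$-modules. Hence the cone $\scC$ of the counit
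\[
\scD\otimes^L_{\cU^\circ}R\Gamma(\scD\otimes\scL)\to\scD\otimes\scL
\]
is bounded and coherent, and $R\Gamma(\scC)=0$ by (L1). For any closed point $\xi$ of $\Spec C$ we get $R\Gamma(\scC\otimes^L_C\bk_\xi)=0$, so $\scC\otimes_C^L\bk_\xi=0$ by (L2). By Nakayama's lemma, $\scC=0$. Adjunction now gives
\[
R\Gamma(\scF\otimes\scL^{-1})=R\Hom_{\scD}(\scD\otimes\scL,\scF)=R\Hom_{\cU^\circ}(R\Gamma(\scD\otimes\scL),R\Gamma(\scF))=0.
\]
As this holds for all $\scL$, we have $\scF=0$.
\end{proof}

\subsection{An equivariant tilting bundle}

By (L3) and (L4), the sheaf
\[
\scE=\scO(\lambda+\varsigma)\otimes_{\scO_\cB}\scD^{\widehat{-\varsigma}}
\]
is a $\bG$-equivariant vector bundle on $X$ whose sheaf of endomorphisms is $\scD^{\hla}\otimes\pi^*A^{\op}$. By~\eqref{eqn:sections} we have $\Ext^{>0}_X(\scE,\scE)=0$ and
\[
\Lambda:=\End_X(\scE)=\cU^{\hla}\otimes_{\scO(Y)}A^{\op}.
\]
An element $x\in\bg$ acts on $\scE$ as $\sigma(x):=x\otimes1-1\otimes x\in\Lambda$. By Lemma~\ref{lem:conservative}, the functor $R\Gamma(\scE\otimes-)$ kills no nonzero object of $\Dqc(X)$.

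We now trade $\scE$ for a bundle on which $\bG_1$ acts trivially. Choose a finite-dimensional $\bG$-module $V$ which is a projective generator for $\bG_1$. One can take $V=V_0\otimes V_0^*\otimes V_1$, where $V_0$ is the Steinberg module and $V_1$ is a sum of lifts to $\bG$ of all the simple $\bG_1$-modules; see~\cite[II.3.15, II.10.2]{jantzen}. Set
\[
\scT=(V^*\otimes\scE)^{\bG_1},\qquad\Lambda'=\End_X(\scT).
\]
Both are $\bG^{(1)}$-equivariant. Replacing $V$ by the regular representation of $\bG_1$ would give back $\scE$. So, forgetting equivariance, each of $\scT$ and $\scE$ is a direct summand of a finite sum of copies of the other. It follows that $\scT$ is a vector bundle with $\Ext_X^{>0}(\scT,\scT)=0$, that $\Lambda'$ is finite and projective over $\scO(Y)$, and that $\scT^\vee$ is a compact generator of $\Dqc(X)$. We thus have an $\scO(Y)$-linear equivalence of $\infty$-categories
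\begin{equation}
\label{eqn:tilting}
R\Gamma(\scT\otimes-):\Dqc(X)\simto D(\Lambda').
\end{equation}

\subsection{Proof of Theorem~\ref{thm:HC}}

The theorem is the conjunction of the next two lemmas.

\begin{lem}
\label{lem:Morita-derived}
The functor $\scF\mapsto R\Gamma(\St^{\wedge(1)},\scF\otimes(\scT\boxtimes\scT^\vee))$ is a monoidal equivalence
\[
\Db\Coh^{\bG^{(1)}}(\St^{\wedge(1)})\simto\Db\Bim^{\bG^{(1)}}(\Lambda'),
\]
where the product on the right-hand side is $\otimes^L_{\Lambda'}$.
\end{lem}

\begin{proof}
Conjugation by~\eqref{eqn:tilting} identifies the monoidal $\infty$-categories of colimit-preserving $\scO(Y)$-linear endofunctors of its two sides. This is a monoidal equivalence
\[
\Dqc(\St^{\wedge(1)})\simto D(\Lambda'\otimes_{\scO(Y)}\Lambda^{\prime\op}).
\]
It sends $\scF$ to $R\Gamma(\scT\otimes p_{1*}(\scF\otimes p_2^*\scT^\vee))$, which is the formula in the statement. The equivalence~\eqref{eqn:tilting} is compatible with base change in $Y$, and $\scT$ is equivariant. We may therefore pass to the limit over $((\bG^{(1)})^n\times Y)_{n\geq0}$, and obtain a monoidal equivalence between the categories of equivariant objects.

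The two categories in the lemma are the full subcategories of bounded complexes with coherent, resp.~finitely generated, cohomology. To see that they correspond we may forget equivariance. The scheme $\St^{\wedge(1)}$ is projective over $Y$. By Be\u{\i}linson's resolution of the diagonal on an ambient projective space, $\scF$ is bounded and coherent if and only if $R\Hom(\scG,\scF)$ is bounded and coherent over $Y$ for every perfect complex $\scG$. It is enough to test this on one compact generator. The bundle $\scT^\vee\boxtimes\scT$ is such a generator, since the functor it corepresents kills no nonzero object.
\end{proof}

\begin{lem}
\label{lem:Morita-abelian}
There is a monoidal equivalence of abelian categories $\Bim^{\bG^{(1)}}(\Lambda')\cong\HC^{\hla,\hla}$, which is compatible with the derived tensor products.
\end{lem}

\begin{proof}
The $\bG$-equivariant bimodules $P=\Hom_X(\scT,\scE)$ and $Q=\Hom_X(\scE,\scT)$ form a Morita equivalence between $\Lambda$ and $\Lambda'$, and $A$ is an Azumaya algebra. So the functors
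\begin{align*}
\Bim^{\bG}(\Lambda')&\to\Bim^{\bG}(\Lambda),& N&\mapsto P\otimes_{\Lambda'}N\otimes_{\Lambda'}Q,\\
\Bim^{\bG}(\cU^{\hla})&\to\Bim^{\bG}(\Lambda),& M&\mapsto M\otimes_{\scO(Y)}A^{\op}
\end{align*}
are monoidal equivalences. For $L\in\Bim^{\bG}(\Lambda)$ and $x\in\bg$, let $x_L$ be the differential of the $\bG$-action, and set $\delta_L(x)=x_L-[\sigma(x),-]$.

The element $x$ acts on $P$ by left multiplication by $\sigma(x)$, and on $Q$ by right multiplication by $-\sigma(x)$. So if $L=P\otimes N\otimes Q$ then $\delta_L(x)=1\otimes x_N\otimes1$. Thus $\delta_L=0$ if and only if $\bg$ acts trivially on $N$, that is, $N\in\Bim^{\bG^{(1)}}(\Lambda')$.

The element $x$ acts on $A^{\op}$ as the commutator with $-x$ in that algebra. So if $L=M\otimes A^{\op}$ then $\delta_L(x)=(x_M-[x,-])\otimes1$. Thus $\delta_L=0$ if and only if $M\in\HC^{\hla,\hla}$.

This gives the desired equivalence. It preserves the bimodules which are projective on each side. Every object is a quotient of such a bimodule, namely of some $V'\otimes\Lambda'\otimes_{\scO(Y)}\Lambda'$ with $V'$ a finite-dimensional $\bG^{(1)}$-module. The derived tensor products are computed with these bimodules, hence they correspond.
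\end{proof}

\begin{rmk}
\label{rmk:center}
By construction, the complex $M$ corresponding to $\scF$ in Theorem~\ref{thm:HC} satisfies $M\otimes_{\scO(Y)}A^{\op}\cong R\Gamma(\scF\otimes(\scE\boxtimes\scE^\vee))$. The center of $\bG$ acts trivially on $A$ and on $\scE\boxtimes\scE^\vee$. So the equivalence respects the decompositions according to the characters of a finite \'etale central subgroup.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalences}
\label{sec:equiv}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Constructible sheaves}

We now apply Section~\ref{sec:Soergel} to the group $\bG^{(1)}$. Let $\TII\subset\DII$ be the monoidal subcategory of free-monodromic tilting perverse sheaves. The following is~\cite[Theorem~11.2 and Equation~(6.11)]{br3}.

\begin{thm}
\label{thm:constructible}
Assume conditions~\eqref{it:A1}--\eqref{it:A2} of~\S\ref{ss:intro-statement}. Assume also that, for each component of the root system of $G$, the prime $\ell$ is larger than the number below:
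\[
\begin{array}{|c|c|c|c|c|c|}
\hline
\mathbf{A}_n&\mathbf{B}_n&\mathbf{C}_n\ (n\geq3),\ \mathbf{D}_n&\mathbf{E}_6,\ \mathbf{F}_4,\ \mathbf{G}_2&\mathbf{E}_7&\mathbf{E}_8\\
\hline
1&n&2&3&19&31\\
\hline
\end{array}
\]
Then there are monoidal equivalences $\Kb\TII\simto\DII$ and $\TII\simto\SRep(\bbI)$. The second one sends the indecomposable tilting objects attached to $s\in S$ and $\omega\in\Omega$ to $\scB_s$ and $\scM_\omega$.
\end{thm}

Together with Theorem~\ref{thm:Soergel}, this gives the following.

\begin{cor}
\label{cor:first}
Under the assumptions of Theorem~\ref{thm:constructible}, there is an equivalence of monoidal triangulated categories
\[
\DII\simto\Db\Coh^{\bG^{(1)}}(\Stm^{\wedge(1)}).
\]
It sends the indecomposable tilting objects attached to $s\in S$ and $\omega\in\Omega$ to $\scS_s$ and $\nabla_\omega$.
\end{cor}

\subsection{From the group to the Lie algebra}
\label{ss:log}

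\begin{lem}
\label{lem:log}
Under condition~\eqref{it:A3} of~\S\ref{ss:intro-statement}, the morphisms $\tbG^\wedge\to\bG^\wedge$ and $\tbg^\wedge\to\bg^{*\wedge}$ are $\bG$-equivariantly isomorphic.
\end{lem}

\begin{proof}
We are given an equivariant morphism $\bG\to\bg^*$ of smooth affine varieties, which is \'etale at the fixed point $e$ and sends it to $0$. We apply Luna's fundamental lemma in the form~\cite[Theorem~6.2]{bar}. It says that the induced morphism $\bT/\Wf\to\bt^*/\Wf$ is \'etale on a neighborhood of the image of $e$, and that over this neighborhood $\bG$ is the pullback of $\bg^*$. We deduce an equivariant isomorphism $\bG^\wedge\simto\bg^{*\wedge}$.

Fix a regular dominant cocharacter of $\bT$. The ideal of $\bB$ in $\scO(\bG)$ is generated by the functions of negative weight for this cocharacter; see~\cite[\S 2.1]{cgp}. The same is true of the ideal of $(\bg/\bu)^*$ in $\scO(\bg^*)$, and both descriptions persist after completion. Our isomorphism therefore restricts to $\bB^\wedge\simto((\bg/\bu)^*)^\wedge$, and it remains to apply $\bG\times^{\bB}(-)$.
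\end{proof}

Convolution is defined in terms of these morphisms only, so the Frobenius twist of Lemma~\ref{lem:log} gives the second equivalence in Theorem~\ref{thm:main}. Conditions~\eqref{it:A1}--\eqref{it:A4}, with the restrictions in types $\mathbf{E}_7$ and $\mathbf{E}_8$, imply the assumptions of Theorem~\ref{thm:constructible}. So Corollary~\ref{cor:first} and Theorem~\ref{thm:HC} complete the proof of Theorem~\ref{thm:main} under these conditions.

\subsection{General reductive groups}
\label{ss:general}

It remains to treat an arbitrary group $\bG$ with $\ell>h$. Let $\bG'$ be the product of the maximal central torus of $\bG$ and the simply connected cover of its derived subgroup. Since $\ell$ is very good, the kernel $\bK$ of the central isogeny $\bG'\to\bG$ has order prime to $\ell$, and $\bG'$ satisfies~\eqref{it:A1}--\eqref{it:A4}.\footnote{For~\eqref{it:A3} see~\cite[Proposition~2.5.12]{letellier} and~\cite[Proposition~9.3.3]{bar}; for $\mathrm{SL}_n$ one can use $g\mapsto g-\mathrm{tr}(g)/n$. The prime $\ell$ can equal $2$ only if $\bG$ is a torus. This case is harmless, since oddness is used only for (L1)--(L4), which are then obvious.} So Theorem~\ref{thm:main} holds for $\bG'$. We claim that each of the four categories for $\bG$ is a monoidal direct summand of the one for $\bG'$, and that these summands correspond.

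The isogeny identifies the Lie algebras. It also identifies $\tbG^{\prime\wedge}\to\bG^{\prime\wedge}$ with $\tbG^\wedge\to\bG^\wedge$, because $\bK$ permutes simply transitively the points of $\bT'/\Wf$ above the image of $e$ in $\bT/\Wf$. So the last three categories for $\bG$ are the summands on which $\bK\cong\bK^{(1)}$ acts trivially. They correspond to each other by Lemma~\ref{lem:log} and Remark~\ref{rmk:center}.

Let $W'\supset W$ be the extended affine Weyl group of $\bG'$. The group $\bK$ acts trivially on each $\scS_s$, and it acts on $\nabla_\omega$ by the image of $\omega$ in $W'/W=X^*(\bK^{(1)})$. So under Corollary~\ref{cor:first} our summand corresponds to the sheaves on those components of $\tFl_{G'}$ whose strata are labelled by $W$. Here $G\to G'$ is the dual isogeny.

Finally we compare these sheaves with sheaves on $\tFl_G$, as in~\cite[\S 9.3]{brr}. The affine flag variety of $G$ maps by a universal homeomorphism onto the corresponding components of that of $G'$. Over them, $f:\tFl_G\to\tFl_{G'}$ is, up to universal homeomorphisms, the quotient by a finite subgroup of the maximal torus, of order prime to $\ell$. Hence $f_*\bk$ is the sum of $\bk$ and of rank one local systems whose monodromy along the torus is nontrivial, of order prime to $\ell$. Tensoring a unipotently monodromic complex with one of the latter kills its cohomology along the torus, with or without supports. By the projection formula, $f^*$ is therefore fully faithful on unipotently monodromic complexes, and the base change morphism $f^*(\scF\star\scG)\to f^*\scF\star f^*\scG$ is an isomorphism. The functor $f^*$ also matches the extensions by zero of the constant sheaves on the strata, which generate both sides. So it is a monoidal equivalence, and it extends to the free-monodromic completions. This proves the claim, and completes the proof of Theorem~\ref{thm:main}.

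\end{document}
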